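\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Two short proofs of ergodicity for non-singular shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosloff showed that a conservative non-singular subshift is ergodic if its double tail is trivial and its Radon--Nikodym derivatives are comparable along double tail classes. We give a self-contained proof, about a page long, in which no ergodic average has to converge. An invariant set is encoded in one integrable function, which blows up along every tail equivalent pair that the set separates, and finiteness of its maximal function rules out such pairs. For the principal application, to Bernoulli shifts, we give a second argument. It uses neither ergodic averages nor Radon--Nikodym derivatives, and it needs no bound on the marginals.
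\end{abstract}

\maketitle

\section{Introduction}

Hopf's method for proving ergodicity rests on the observation that two asymptotic orbits have the same averages. An ergodic theorem identifies the limits of these averages, and an approximation argument passes from continuous functions to invariant sets. For infinite measures and for non-singular maps this role is played by the ratio ergodic theorems of Hopf and Hurewicz; see \cite{Cou,Kos}. The purpose of this note is to show that for the non-singular shifts studied by Kosloff \cite{Kos} the limits are not needed.

Let $F$ be a finite or countable set and let $T$ be the shift on $F^{\mathbb Z}$, so that $(Tx)_i=x_{i+1}$. A \emph{non-singular subshift} is a closed invariant set $X\subset F^{\mathbb Z}$ with a Borel probability measure $\mu$ equivalent to $\mu\circ T^{-1}$. Put
\[
\omega_n=\frac{d(\mu\circ T^{-n})}{d\mu},\qquad n\ge0 .
\]
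Write $x\sim y$ if $x,y\in X$ differ in only finitely many coordinates. This is the \emph{double tail relation} $\mathcal T$. It is \emph{trivial} if, for every Borel set $A$, the set $\mathcal T(A)$ of points equivalent to some point of $A$ has measure $0$ or $1$. The following is the non-singular ergodicity criterion of \cite[Theorem 2]{Kos}.

\begin{thm}\label{thm:main}
Let $(X,\mu,T)$ be a conservative non-singular subshift with trivial double tail. Suppose that there is a set $X_0$ of full measure\footnote{In \cite{Kos} the bound is required for $\mu\times\mu$ almost all pairs in $\mathcal T$. For non-atomic $\mu$ the whole of $\mathcal T$ is $\mu\times\mu$ null, so this has to be read as we do here. It is the form in which the bound is verified in the examples of \cite{Kos} and stated in \cite{Dan}.} such that for all $x\sim y$ in $X_0$ there is $L=L(x,y)\ge1$ with
\begin{equation}\label{eq:compare}
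L^{-1}\omega_n(y)\le\omega_n(x)\le L\,\omega_n(y)\qquad\text{for all }n\ge0 .
\end{equation}
Then $T$ is ergodic.
\end{thm}

The original proof uses both the Hurewicz theorem and the maximal inequality, and applies tail triviality twice. The shortest proof we know of is Danilenko's \cite[Theorems 2.3 and 3.1]{Dan}. It uses the Hurewicz theorem, with its limit identified as a conditional expectation, to compare a sequence of such expectations along a non-singular partial map selected from $\mathcal T$.

Our proof is also a Hopf argument, and \eqref{eq:compare} enters as it does in those papers. The difference is that we add up all the errors made in approximating an invariant set $B$ by cylinders. This gives a single function $g\in L^1$ with
\[
g(T^{-n}x)+g(T^{-n}y)\longrightarrow\infty\qquad\text{whenever }x\sim y,\ x\in B,\ y\notin B .
\]
It is then enough to know that the weighted averages of $g$ are bounded almost everywhere. This is the elementary first step in the usual proof of the Hurewicz theorem, and we prove it in a few lines. The convergence theorem, the conditional expectations and the measurable selection all disappear.

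The principal application in \cite{Kos} is to product measures, where even the averages can be avoided.

\begin{thm}\label{thm:bernoulli}
Let $\mu=\prod_{k\in\mathbb Z}\mu_k$ be a product probability measure on $F^{\mathbb Z}$, with $F$ finite or countable. If the shift is non-singular and conservative, then it is ergodic.
\end{thm}

For finite $F$ and $\inf_{k,a}\mu_k(a)>0$ this is \cite[Theorem 3]{Kos}. The lower bound was weakened in \cite{Dan}, removed for two symbols by Bj\"orklund, Kosloff and Vaes \cite{BKV}, and removed for arbitrary base spaces by Berendschot and Vaes \cite[Theorem 4.3]{BV}. These three papers also obtain weak mixing, so only our proof is offered as new. Under the lower bound, \cite[Sections 4 and 5]{BKV} already avoids pointwise ergodic theorems, by means of a notion of strong conservativeness. Our proof uses only recurrence and Bessel's inequality.

Its ingredients have precedents. Passing through invariance under finite permutations is the strategy of \cite[Theorem 3.5]{Dan} and \cite[Lemma 3.1]{BKV}; see also \cite[Section 4]{BV}. Kosloff and Soo \cite{KS} exploit the fact that, up to equivalence of measures, the order of two neighbouring symbols is a fair coin. Playing recurrence against auxiliary independent randomness is the mechanism of a theorem of Schmidt and Walters \cite{SW}, which Berendschot \cite{Ber} applied to Bernoulli actions with marginals $(1-t)\nu+t\mu_g$. Our last step is a case of the zero-one law of Aldous and Pitman \cite{AP}. None of these results is assumed below.

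The measure preserving criterion \cite[Theorem 1]{Kos} is independent of the above. It already has a proof of a few lines, and we do not discuss it.

\medskip
\noindent Conventions:
\begin{itemize}
\item All sets are Borel, and $B$ is \emph{invariant} if $T^{-1}B=B$.
\item Conservativity is used in its recurrence form \cite[Section 1.1]{Aar}: for every set $A$, almost every $x\in A$ satisfies $T^nx\in A$ for infinitely many $n\ge0$.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Two facts from non-singular ergodic theory}

For $0\le g\in L^1(\mu)$ put
\[
Mg(x)=\sup_{N\ge1}\frac{\sum_{n=0}^{N-1}\omega_n(x)\,g(T^{-n}x)}{\sum_{n=0}^{N-1}\omega_n(x)} .
\]
Both parts of the next lemma are classical. The argument for (ii) is essentially Garsia's \cite{Gar}.

\begin{lem}\label{lem:facts}
Let $T$ be conservative and $0\le g\in L^1(\mu)$. Then, almost everywhere,
\[
\text{\rm(i)}\ \ \sum_{n\ge0}\omega_n=\infty,\qquad\qquad\text{\rm(ii)}\ \ Mg<\infty .
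\]
\end{lem}

\begin{proof}
(i) For $c<\infty$, the set $D=\{\sum_n\omega_n\le c\}$ satisfies $\sum_n\mu(T^{-n}D)=\int_D\sum_n\omega_n\,d\mu\le c$. So almost every point visits $D$ finitely often, and $\mu(D)=0$ by recurrence.

(ii) The operator $\hat Tf=\omega_1\cdot f\circ T^{-1}$ is positive, preserves integrals, and satisfies $\hat T^nf=\omega_n\cdot f\circ T^{-n}$. Fix $t>0$ and define integrable functions by
\[
u_0=0,\qquad u_{N+1}=(g-t+\hat Tu_N)^+ .
\]
By induction, $u_{N+1}\ge u_N$ and $u_N\ge\sum_{n<N}\hat T^n(g-t)$. Hence the sets $E_N=\{u_N>0\}$ increase, and their union contains $\{Mg>t\}$ up to a null set. Since $g$ and $\hat Tu_N$ are nonnegative,
\[
u_N\le u_{N+1}\le g-t1_{E_{N+1}}+\hat Tu_N .
\]
Integration gives $t\mu(E_{N+1})\le\int g\,d\mu$. Thus $\mu(Mg>t)\le t^{-1}\int g\,d\mu$, and we let $t\to\infty$.
\end{proof}

\subsection{The proof}

Let $B$ be an invariant set of positive measure. Choose sets $A_k$, each depending on finitely many coordinates, with $\mu(A_k\triangle B)\le2^{-k}$, and put
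\[
g=\sum_{k\ge1}1_{A_k\triangle B}\in L^1(\mu).
\]
Suppose that $x\sim y$, $x\in B$ and $y\notin B$. For each $k$ and all large $n$, the points $T^{-n}x$ and $T^{-n}y$ lie on the same side of $A_k$ and on opposite sides of $B$. One of them therefore lies in $A_k\triangle B$. As this holds for every $k$,
\begin{equation}\label{eq:blowup}
g(T^{-n}x)+g(T^{-n}y)\xrightarrow[n\to\infty]{}\infty .
\end{equation}

Let $Y\subset X_0$ be a set of full measure on which both conclusions of Lemma \ref{lem:facts} hold. If $x$ and $y$ were both in $Y$, then with $t=\max\{Mg(x),Mg(y)\}<\infty$ the bound \eqref{eq:compare} would give, for every $N$,
\[
\sum_{n<N}\omega_n(x)\bigl(g(T^{-n}x)+g(T^{-n}y)\bigr)
\le t\sum_{n<N}\omega_n(x)+Lt\sum_{n<N}\omega_n(y)
\le t(1+L^2)\sum_{n<N}\omega_n(x).
\]
This contradicts \eqref{eq:blowup}, because $\sum_n\omega_n(x)=\infty$.

Hence $\mathcal T(B\cap Y)$ is disjoint from $Y\setminus B$. By tail triviality $\mathcal T(B\cap Y)$ has full measure, so $\mu(B)=1$. \qed

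\begin{rem}
The symbolic structure was used only to obtain \eqref{eq:blowup}. For an invertible conservative non-singular map of a complete separable metric space $(X,d)$, replace $A_k\triangle B$ by the complement of $K_k\cup K_k'$, where $K_k\subset B$ and $K_k'\subset X\setminus B$ are compact and $\mu(K_k\cup K_k')\ge1-2^{-k}$. These compact sets are a positive distance apart. The same proof then shows that, off one null set, $B$ separates no pair which satisfies \eqref{eq:compare} and $d(T^{-n}x,T^{-n}y)\to0$.
\end{rem}

\section{Bernoulli shifts: proof of Theorem \ref{thm:bernoulli}}

This section is independent of the previous one.

\subsection{A change of measure}

By non-singularity, a symbol which is null for one $\mu_k$ is null for all of them. We delete such symbols. Then all cylinders have positive measure, and every permutation of finitely many coordinates is non-singular.

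Let $\lambda=\prod_k\mu_{2k}$ and $\lambda'=\prod_k\mu_{2k+1}$. These are the laws of the even coordinates under $\mu$ and under $\mu\circ T^{-1}$, so they are equivalent. Splitting the coordinates into even and odd ones, we see that $\mu=\lambda\times\lambda'$ is equivalent to $\lambda\times\lambda$. The theorem concerns only the measure class, so we may assume that
\begin{equation}\label{eq:pairs}
\mu_{2k+1}=\mu_{2k}\qquad\text{for all }k\in\mathbb Z .
\end{equation}

\subsection{Invariant sets are exchangeable}

Fix an invariant set $B$ and let $f=1_B$.

\begin{lem}\label{lem:exchange}
Up to null sets, $B$ is preserved by every permutation of finitely many coordinates.
\end{lem}

\begin{proof}
For $\xi\subset\mathbb Z$, let $\sigma_\xi$ interchange $x_{2j}$ and $x_{2j+1}$ for all $j\in\xi$, and write $\sigma_k=\sigma_{\{k\}}$. By \eqref{eq:pairs}, every $\sigma_\xi$ preserves $\mu$. Choose $\xi$ at random, by tossing a fair coin for each integer, and put
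\[
J_k(x)=\mathbb P\bigl(f(\sigma_k\sigma_\xi x)\ne f(\sigma_\xi x)\bigr).
\]
This is the probability that turning over the $k$th coin changes whether the event $\{\xi:\sigma_\xi x\in B\}$ occurs. For fixed $x$ and $\epsilon>0$, this event is within $\epsilon$ in measure of one that depends on finitely many coins. Turning over a coin preserves $\mathbb P$, so $J_k(x)\le2\epsilon$ for all large $k$. Thus $J_k(x)\to0$ for every $x$.

Since $f\circ T=f$ and $T^{2k}\sigma_\xi=\sigma_{\xi-k}T^{2k}$, and $\xi-k$ has the same law as $\xi$, we have $J_k(x)=J_0(T^{2k}x)$. Applying this to $x$ and to $Tx$ gives $J_0(T^nx)\to0$ for every $x$. By recurrence, $\{J_0>c\}$ is null for each $c>0$. By Fubini's theorem and the $\sigma_\xi$-invariance of $\mu$,
\[
\mu(f\circ\sigma_0\ne f)=\int J_0\,d\mu=0 .
\]
So $B$ is preserved, up to null sets, by each transposition $T^{-n}\sigma_0T^n$ of neighbouring coordinates. These generate the finite permutations.
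\end{proof}

\subsection{Exchangeable sets are trivial}

First, any two distinct symbols $a,b$ satisfy
\begin{equation}\label{eq:diverge}
\sum_{k\in\mathbb Z}\mu_k(a)\mu_k(b)=\infty .
\end{equation}
Indeed, by recurrence the word $aba$ occurs infinitely often with positive probability. Each occurrence contains a pair $x_{2j}x_{2j+1}$ equal to $ab$ or $ba$, an event of probability $2\mu_{2j}(a)\mu_{2j}(b)$ by \eqref{eq:pairs}. So \eqref{eq:diverge} follows from the Borel--Cantelli lemma.

Let $C$ and $C'$ be cylinders on the same finite set of coordinates $I$ which differ in just one place $i$, where $C$ has $a$ and $C'$ has $b$. Put $p=\mu(B\mid C)$ and $p'=\mu(B\mid C')$. For $k\notin I$, transposing the coordinates $i$ and $k$ carries $\mu(\,\cdot\mid C,\,x_k=b)$ to $\mu(\,\cdot\mid C',\,x_k=a)$. By Lemma \ref{lem:exchange},
\[
p_k:=\mu(B\mid C,\,x_k=b)=\mu(B\mid C',\,x_k=a).
\]
In $L^2(\mu(\,\cdot\mid C))$ the functions
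\[
e_k=\frac{1_{\{x_k=b\}}-\mu_k(b)}{\sqrt{\mu_k(b)}},\qquad k\notin I,
\]
are orthogonal, have norm at most $1$, and satisfy $\langle f,e_k\rangle=\sqrt{\mu_k(b)}\,(p_k-p)$. Bessel's inequality, applied here and symmetrically on $C'$, gives
\[
\sum_{k\notin I}\mu_k(b)(p_k-p)^2\le1,\qquad\sum_{k\notin I}\mu_k(a)(p_k-p')^2\le1 .
\]
As $(p-p')^2\le2(p_k-p)^2+2(p_k-p')^2$, it follows that
\[
(p-p')^2\sum_{k\notin I}\mu_k(a)\mu_k(b)\le4,
\]
and \eqref{eq:diverge} forces $p=p'$.

Changing one symbol at a time, we find that $\mu(B\mid C)$ is the same for all cylinders $C$ on $I$, and hence equals $\mu(B)$. So $B$ is independent of every cylinder, and therefore of itself. Thus $\mu(B)\in\{0,1\}$. \qed

\end{document}
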